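# Operator roots and resonance bases for 2 × 2 operator matrices: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mennicken and Motovilov proved that the analytically continued transfer function of a self-adjoint $2\times2$ operator matrix has an operator root, that this root factorizes the function, and that its root vectors have basis properties. We give a short self-contained proof. The Bari basis property comes from one estimate and one explicit similarity, and completeness is a consequence instead of a prerequisite. The eigenvalue gaps need only be bounded below, and no pointwise decay of the coupling is required. We also show that compactness of the resolvent alone does not imply completeness, contrary to one of the original assertions, and we prove a corrected version.

## 1. Introduction

The object of this note is the operator matrix
$$
\mathbf H=\begin{pmatrix}A_0&B\\ B^*&A\end{pmatrix}
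$$
on a separable Hilbert space $\mathcal H_0\oplus\mathcal H_1$. Here $A_0$ and $A$ are self-adjoint, possibly unbounded, and $B$ is bounded. The lower right corner of $(\mathbf H-z)^{-1}$ is the inverse of the *transfer function*
$$
M_1(z)=A-z+V_1(z),\qquad V_1(z)=B^*(z-A_0)^{-1}B .
$$
If $M_1$ can be continued through the continuous spectrum of $A_0$, the non-real eigenvalues of the continuation are called resonances. One looks for an *operator root*: a single operator $H$, independent of $z$, that has these eigenvalues and the same root vectors.

For separated spectra of $A_0$ and $A$, such operators were constructed by A. K. Motovilov [2] and by V. M. Adamyan and H. Langer [3]. Overlapping spectra were treated by R. Mennicken and A. K. Motovilov [1], whose statements we quote from the e-print. Their main result holds under the smallness condition (2.1) below and has three parts.

1. The basic equation $H=A+V(H)$ has a unique solution near $A$, independent of the integration contour (Theorems 3.1 and 3.2 of [1]).
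2. The continued transfer function factorizes as $W(z)(H-z)$, and its spectrum near $\sigma(A)$ is that of $H$ (Theorems 4.1 and 4.2).
3. The eigenvectors for isolated real eigenvalues form a Riesz basis of their closed span. Under additional hypotheses on a discrete spectrum of $A$, the root vectors yield bases of $\mathcal H_1$, in particular Riesz and Bari bases (Theorems 5.1, 7.2, 7.6 and 7.8).

The first two parts have since been extended and applied [4, 5, 6], with existence resting on the same contraction argument. Most of the labour in [1] lies in the third part. There the Bari basis is obtained from a completeness theorem of Keldysh type, $\omega$-linear independence, a decay estimate, a second-order expansion of the Riesz projections, and a criterion of A. S. Markus (see [7]). More recent general theorems are due to Motovilov and A. A. Shkalikov [8] and to B. Mityagin and P. Siegl [9]. They too require a separate proof of completeness and an abstract basis criterion, and they give the Riesz property rather than the Bari property.

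We prove all three parts, under the same or weaker hypotheses, using only textbook complex analysis and operator theory. We keep two short steps from [1]: the contraction and the division identity behind the factorization. The simplifications are these.

- A scalar variation measure replaces the operator Stieltjes integration developed in the appendices of [1].
- Contour independence follows from Liouville's theorem.
- Real eigenvalues are handled by one identity in $\mathcal H_1$, without lifting eigenvectors to $\mathbf H$ or distinguishing embedded eigenvalues.
- The factorization shows at once that the Riesz projections of $H$ and $A$ are quadratically close. The equation $Q^2=Q$ then gives completeness and a similarity together. This replaces the whole chain of results listed above.

One further assertion of [1] cannot be retained. Its Theorem 7.1 claims completeness whenever $A$ has compact resolvent, by reference to [7, Theorem V.10.1]. Theorems of that type need a Schatten-class hypothesis, and we show that the assertion is false as stated. The basis theorems remain true.

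Section 2 fixes the setting, and Section 3 proves the first two parts. Sections 4–6 prove the third part and the corrected completeness theorem. Section 7 contains the counterexample, on which nothing else depends.

## 2. The continued transfer function

We use the setting of [1]. Let $\Delta$ be a union of disjoint open intervals $\Delta_1,\dots,\Delta_m$, possibly unbounded, in the continuous spectrum of $A_0$. Put $\sigma'=\sigma(A_0)\setminus\Delta$, and let $E_0$ be the spectral measure of $A_0$.

On $\Delta_k$ we assume that $B^*E_0(d\mu)B=K'(\mu)\,d\mu$. The density $K'$ is assumed to continue analytically into mutually conjugate simply connected domains $\mathcal D_k^\pm\subset\mathbb C^\pm$, and to be continuous at the finite end points.

Choose signs $l=(l_1,\dots,l_m)$, and deform each $\Delta_k$ into a locally rectifiable Jordan arc $\Gamma_k\subset\mathcal D_k^{l_k}$. Finite end points stay fixed, infinite ones may move to $\pm\infty+\mathrm iy$, and $\int\|K'\|\,|d\mu|$ stays bounded during the deformation. Let $\Gamma=\bigcup\Gamma_k$, and let $\mathcal D_\Gamma$ be the open set between $\Delta$ and $\Gamma$.

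On $\Sigma=\sigma'\cup\Gamma$, let $K$ be the operator measure equal to $B^*E_0(d\mu)B$ on $\sigma'$ and to $K'(\mu)\,d\mu$ on $\Gamma$. Its variation in the operator norm is a positive measure $\nu$. The standing hypothesis is
$$
v<d^2/4,\qquad\text{where}\quad v=\nu(\Sigma),\quad d=\operatorname{dist}(\sigma(A),\Sigma). \tag{2.1}
$$

Integrals against $K$ and $\nu$ are taken over $\Sigma$. For simple operator functions $S,T$ we have
$$
\Big\|\int S(\mu)K(d\mu)T(\mu)\Big\|\le\int\|S\|\,\|T\|\,d\nu .
$$
Approximation therefore defines the integral, with the same bound, for bounded norm-continuous $S,T$. Put
$$
V(z)=\int\frac{K(d\mu)}{z-\mu},\qquad M(z)=A-z+V(z),\qquad \varepsilon(z)=\int\frac{\nu(d\mu)}{|z-\mu|}.
$$
Then $V$ is holomorphic off $\Sigma$, and $\|V(z)\|\le\varepsilon(z)$.

**Lemma 2.1.** *One has $V=V_1$ outside $\sigma'\cup\overline{\mathcal D_\Gamma}$. In particular, let $\lambda\in\sigma(A)$. If $\lambda\notin\Delta$, the equality holds in the disc $|z-\lambda|<d$. If $\lambda\in\Delta_k$, it holds in the half of this disc where $l_k\operatorname{Im}z<0$.*

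*Proof.* The first statement is Cauchy's theorem. For an unbounded arc, the bound imposed during the deformation makes a primitive of $K'$ bounded between $\Delta_k$ and $\Gamma_k$. After an integration by parts, the cross-cuts along $|\mu|=t$ thus contribute $O(1/t)$.

The disc misses $\Gamma$ and the end points of $\Delta$. Hence the indicated disc or half-disc misses the boundary of $\mathcal D_\Gamma$. It is connected and contains points outside $\mathcal D_\Gamma$, so it lies outside. ∎

Write $\operatorname{Im}T=(T-T^*)/2\mathrm i$. For non-real $z$,
$$
\operatorname{Im}V_1(z)=-(\operatorname{Im}z)\,B^*|z-A_0|^{-2}B,\qquad \|M_1(z)^{-1}\|\le|\operatorname{Im}z|^{-1}. \tag{2.2}
$$
The inequality follows from the identity, applied to $M_1(z)$ and to its adjoint $M_1(\bar z)$. We shall also use the Neumann series bound
$$
\|(A+X-z)^{-1}\|\le\big(\operatorname{dist}(z,\sigma(A))-\|X\|\big)^{-1}, \tag{2.3}
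$$
valid when the bracket is positive. Let $\mathcal O_t=\{z:\operatorname{dist}(z,\sigma(A))\le t\}$.

## 3. The basic equation and the factorization

Let $r<R$ be the roots of $t(d-t)=v$. Thus $r+R=d$, $rR=v$ and $r<d/2<R$.

**Theorem 3.1.** *The basic equation*
$$
X=\int K(d\mu)(A+X-\mu)^{-1} \tag{3.1}
$$
*has exactly one solution with $\|X\|<R$, and this solution satisfies $\|X\|\le r$.*

*Proof.* Call the right side $\Phi(X)$. On the ball $\|X\|\le r$, the resolvent in (3.1) is bounded by $1/R$. So $\|\Phi(X)\|\le v/R=r$, and by the resolvent identity $\Phi$ has Lipschitz constant at most $v/R^2=r/R<1$. Hence $\Phi$ has exactly one fixed point in this ball. Any solution of norm $t<R$ satisfies $t\le v/(d-t)$, which forces $t\le r$. ∎

Since $R\ge d-\sqrt v$, this includes the uniqueness ball of [1]. From now on $H=A+X$. By (2.3), $\sigma(H)\subset\mathcal O_r$.

**Theorem 3.2.** *For $z\notin\Sigma$,*
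$$
M(z)=W(z)(H-z),\qquad W(z)=I+\int K(d\mu)\frac{(H-\mu)^{-1}}{z-\mu},\qquad \|W(z)-I\|\le\frac{\varepsilon(z)}R . \tag{3.2}
$$
*On $\mathcal O_{d/2}$ one has $\|W(z)-I\|\le4v/d^2<1$, and hence $\|W(z)^{-1}\|\le(1-4v/d^2)^{-1}$.*

*Proof.* On $\operatorname{dom}A$,
$$
\frac1{z-\mu}-(H-\mu)^{-1}=\frac{(H-\mu)^{-1}}{z-\mu}\,(H-z).
$$
Integration against $K$ gives $V(z)-X=(W(z)-I)(H-z)$, which is the factorization. The bounds follow from $\|(H-\mu)^{-1}\|\le1/R\le 2/d$ and from $\varepsilon\le2v/d$ on $\mathcal O_{d/2}$. ∎

**Corollary 3.1.** *In $\mathcal O_{d/2}$, the function $M$ and the operator $H$ have the same spectrum, point spectrum, continuous spectrum and root vectors. The non-real spectrum of $H$ lies in $\mathcal D_\Gamma$.*

*Proof.* The invertible holomorphic factor $W$ preserves invertibility, kernels and closedness of ranges. It also preserves the order of vanishing of $(H-z)u(z)$ for polynomials $u$ with coefficients in $\operatorname{dom}A$, and hence the Jordan chains. The last statement follows from Lemma 2.1 and (2.2). ∎

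**Corollary 3.2.** *For fixed $l$, all contours satisfying (2.1) give the same $H$.*

*Proof.* Mark the objects belonging to a second contour by a tilde, and assume $\tilde d\le d$. By Lemma 2.1 and analyticity, $M=\tilde M$ on $\mathcal O_{\tilde d/2}$. Therefore
$$
(X-\tilde X)(\tilde H-z)^{-1}=W(z)^{-1}\tilde W(z)-I,\qquad z\in\mathcal O_{\tilde d/2}\setminus\sigma(\tilde H).
$$
The right side is bounded and holomorphic on $\mathcal O_{\tilde d/2}$, a neighbourhood of $\sigma(\tilde H)$. The left side is holomorphic off $\sigma(\tilde H)$, is bounded off $\mathcal O_{\tilde d/2}$, and tends to zero as $z\to\mathrm i\infty$. Together they define a bounded entire function, which must vanish. Thus $X=\tilde X$. ∎

Consequently $\|X\|$ is at most the infimum of $r$ over these contours. This infimum does not depend on $l$, because $K'(\bar\mu)=K'(\mu)^*$, so that reflecting an arc changes neither $v$ nor $d$.

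## 4. Real eigenvalues

**Theorem 4.1.** *Every root vector of $H$ for a real eigenvalue is an eigenvector. If $\psi_\lambda$ are eigenvectors for finitely many distinct real eigenvalues $\lambda$, then, with $q=r/R<1$,*
$$
\frac{1-q}{1+q}\sum\|\psi_\lambda\|^2\le\Big\|\sum\psi_\lambda\Big\|^2\le\frac{1+q}{1-q}\sum\|\psi_\lambda\|^2 . \tag{4.1}
$$
*Thus orthonormal bases of these eigenspaces together form a Riesz basis of their closed span.*

*Proof.* We use a variant of the operator $\Omega^{(l)}$ of [1] that involves only one root:
$$
\Omega=\int(H^*-\mu)^{-1}K(d\mu)(H-\mu)^{-1},\qquad\|\Omega\|\le v/R^2=q .
$$
Let $H\psi=\lambda\psi$ with $\lambda$ real. Then $M(\lambda)\psi=0$, so $\langle\operatorname{Im}V(\lambda)\psi,\psi\rangle=0$. By Lemma 2.1 and (2.2), $\operatorname{Im}V(\lambda)$ is semidefinite. It therefore annihilates $\psi$, and $M(\lambda)^*\psi=0$.

Since $(H-\bar\mu)^{-1}\psi=\psi/(\lambda-\bar\mu)$, we obtain for all $u\in\operatorname{dom}A$
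$$
\langle(I+\Omega)(H-\lambda)u,\psi\rangle=\langle W(\lambda)(H-\lambda)u,\psi\rangle=\langle M(\lambda)u,\psi\rangle=0 .
$$
If $(H-\lambda)u=\psi$, this gives $\psi=0$, because $\|\Omega\|<1$. If $u$ is an eigenvector for another eigenvalue, it gives $\langle(I+\Omega)u,\psi\rangle=0$. Hence, for $x=\sum\psi_\lambda$,
$$
\langle(I+\Omega)x,x\rangle=\sum\langle(I+\Omega)\psi_\lambda,\psi_\lambda\rangle .
$$
Taking real parts yields (4.1). ∎

**Remark 4.1.** In [1] each eigenspace carries the norm $(\|\psi\|^2+\|(A_0-\lambda)^{-1}B\psi\|^2)^{1/2}$. Let $y\to0$ from a side where $V=V_1$. By (2.2),
$$
\|(A_0-\lambda-\mathrm iy)^{-1}B\psi\|^2=-y^{-1}\operatorname{Im}\langle V(\lambda+\mathrm iy)\psi,\psi\rangle\longrightarrow-\operatorname{Re}\langle V'(\lambda)\psi,\psi\rangle\le q\|\psi\|^2 .
$$
By monotone convergence, that norm is finite and equivalent to $\|\psi\|$, uniformly in $\lambda$. The theorem therefore holds with this normalization as well.

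## 5. Riesz and Bari bases

A *Bari basis* is a basis $\{\psi_k\}$ with $\sum\|\psi_k-e_k\|^2<\infty$ for some orthonormal basis $\{e_k\}$. The minimal angle between two subspaces is defined by $\cos\phi=\sup|\langle x,y\rangle|$, where $x$ and $y$ run over their unit vectors.

The next lemma is a form of the Bari–Markus theorem [7] that assumes neither completeness nor equality of ranks. Its ideas are classical. The similarity is a normalized version of the operator $\sum Q_jP_j$ used by T. Kato [10]. Treating the low part of the spectrum as the complement of the high part goes back to J. Schwartz [11]. A counterpart for vectors is due to B.-Z. Guo [12].

**Lemma 5.1.** *Let $P_1,P_2,\dots$ be mutually orthogonal self-adjoint projections of finite rank with sum $I$. Let bounded operators $Q_j$, given for all large $j$, satisfy*
$$
Q_jQ_k=\delta_{jk}Q_j,\qquad\sum\|Q_j-P_j\|^2<\infty .
$$
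*For every sufficiently large $n$, the strong limits*
$$
P_0=I-\sum_{j>n}P_j,\qquad Q_0=I-\sum_{j>n}Q_j
$$
*exist. Moreover, there is a bounded, boundedly invertible $U$ such that, for $j\in\mathcal I=\{0,n+1,n+2,\dots\}$,*
$$
Q_j=UP_jU^{-1},\qquad U\text{ is isometric on }\operatorname{ran}P_j,\qquad\|(U-I)P_j\|\le2\|Q_j-P_j\| .
$$

*Proof.* For bounded operators $T_j$, the Cauchy–Schwarz inequality gives
$$
\Big\|\sum T_jP_j\Big\|\le\Big(\sum\|T_j\|^2\Big)^{1/2}. \tag{5.1}
$$
Taking adjoints gives the same bound for $\sum P_jT_j$. Put $D_j=Q_j-P_j$. The equation $Q_j^2=Q_j$ says that
$$
D_j=P_jD_j+D_jP_j+D_j^2 .
$$
Hence $\sum D_j$ converges in norm. So $Q_0$ exists, and $D_0=-\sum_{j>n}D_j$ tends to zero as $n\to\infty$. The relations $Q_jQ_k=\delta_{jk}Q_j$ extend to $\mathcal I$. Take $n$ so large that $\sum_{j\in\mathcal I}\|D_j\|^2<1/4$.

Let $S_j$ be the restriction of $Q_j$ to $\operatorname{ran}P_j$. It satisfies $\|S_jx-x\|\le\|D_j\|\|x\|$, so it is injective and $\big\||S_j|-I\big\|\le\|D_j\|$. Its range is $\operatorname{ran}Q_j$, because $Q_jP_j=Q_j(I-D_j)$ and $I-D_j$ is invertible. In the polar decomposition $S_j=J_j|S_j|$, the factor $J_j$ is thus an isometry onto $\operatorname{ran}Q_j$, and $\|J_jx-x\|\le2\|D_j\|\|x\|$.

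Put $U=\sum_{j\in\mathcal I}J_jP_j$. By (5.1) the series converges strongly and $\|U-I\|<1$. Finally, $UP_j=J_jP_j=Q_jU$. ∎

Now let $\dim\mathcal H_1=\infty$ and let $A$ have compact resolvent. Then so does $H$. Denote the distinct eigenvalues of $A$ by $\lambda_1,\lambda_2,\dots$ and its eigenprojections by $P_1,P_2,\dots$.

**Theorem 5.1.** *Suppose that $g=\inf_{j\ne k}|\lambda_j-\lambda_k|>0$, and fix $0<\rho<\frac12\min(g,d)$. For every sufficiently large $n$, the circles $\gamma_j=\{|z-\lambda_j|=\rho\}$, $j>n$, miss $\sigma(H)$ and enclose all but finitely many of its points.*

*Let $Q_j$ be the Riesz projection of $H$ for $\gamma_j$, and $Q_0$ that for the remaining eigenvalues. Let $\Pi_j$ be the orthogonal projection onto $\mathcal N_j=\operatorname{ran}Q_j$, and put $P_0=P_1+\dots+P_n$. With indices in $\mathcal I$, the following hold.*

*(a) $Q_j=UP_jU^{-1}$ for a bounded, boundedly invertible $U$. Hence $\sum Q_j=I$ strongly in any order, all finite partial sums are uniformly bounded, and the root vectors of $H$ are complete.*

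*(b) The subspaces $\mathcal N_j$ form a basis quadratically close to an orthogonal one:*
$$
\sum_j\|\Pi_j-P_j\|^2<\infty,\qquad\text{and also}\qquad\sum_{j\ne k}\cos^2\phi(\mathcal N_j,\mathcal N_k)<\infty .
$$

*(c) Any union of orthonormal bases of the $\mathcal N_j$ is a Riesz basis of $\mathcal H_1$. If the ranks of the $P_j$ are bounded, it is a Bari basis.*

*Proof.* Put $\varepsilon_j=\varepsilon(\lambda_j)$. The $\lambda_j$ are $g$-separated and lie at distance at least $d$ from $\Sigma$. By Cauchy–Schwarz,
$$
\sum_j\varepsilon_j^2\le v\int\sum_j\frac{\nu(d\mu)}{|\lambda_j-\mu|^2}\le v^2\Big(\frac2{d^2}+\frac{\pi^2}{3g^2}\Big)<\infty .
$$
On $\gamma_j$ we have $\varepsilon(z)\le2\varepsilon_j$ and $\|(A-z)^{-1}\|=1/\rho$. For large $j$ and $z\in\gamma_j$, the factorization (3.2) therefore gives
$$
(H-z)^{-1}=(A-z)^{-1}\big(I+V(z)(A-z)^{-1}\big)^{-1}W(z)=(A-z)^{-1}\big(I+O(\varepsilon_j)\big). \tag{5.2}
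$$
Integrating over $\gamma_j$, we find $D_j=Q_j-P_j=O(\varepsilon_j)$. Thus Lemma 5.1 applies.

The projection $Q_0$ of the lemma is similar to $P_0$, so it has finite rank. It commutes with the resolvent of $H$, so its range is spanned by root vectors. This range is $\bigcap_{j>n}\ker Q_j$, which contains exactly the root vectors whose eigenvalues lie outside the circles. Hence there are finitely many such eigenvalues, and $Q_0$ is their Riesz projection. This proves (a).

Since $U$ is isometric on each $\operatorname{ran}P_j$, a union of orthonormal bases of the $\mathcal N_j$ has the form $\{Ue_{jk}\}$, where $\{e_{jk}\}$ is an orthonormal basis of $\mathcal H_1$. Moreover,
$$
\sum_{j,k}\|Ue_{jk}-e_{jk}\|^2\le4\sum_j\|D_j\|^2\operatorname{rank}P_j .
$$
This proves (c).

For (b), note that $(I-P_j)\Pi_j=D_j\Pi_j$ and $(I-\Pi_j)P_j=-(I-\Pi_j)D_j$. Hence
$$
\|\Pi_j-P_j\|=\|(I-P_j)\Pi_j-P_j(I-\Pi_j)\|\le2\|D_j\| .
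$$
Next let $j,k>n$ be distinct. Multiplying (5.2) on the left by $P_k$ before integrating gives $P_kD_j=O(\varepsilon_j/|\lambda_j-\lambda_k|)$. Therefore
$$
\cos\phi(\mathcal N_j,\mathcal N_k)\le\|Q_k^*Q_j\|=\|P_kD_j+D_k^*P_j+D_k^*D_j\|\le C\Big(\frac{\varepsilon_j+\varepsilon_k}{|\lambda_j-\lambda_k|}+\varepsilon_j\varepsilon_k\Big),
$$
which is square summable over $j\neq k$. Finally, $\|Q_0^*Q_j\|\le\|Q_0^*P_j\|+C\varepsilon_j$ is square summable, because $Q_0$ is Hilbert–Schmidt. ∎

**Remark 5.1.** Theorems 7.6 and 7.8 of [1] assume $\lambda_{j+1}-\lambda_j\to\infty$. The second also assumes $\sum(\lambda_{j+1}-\lambda_j)^{-2}<\infty$ and power decay of $K'$ along a horizontal ray of $\Gamma$. In both cases $g>0$, so Theorem 5.1 applies.

In [1] the initial group of eigenvalues ends at a prescribed index. For small $\rho$ and large $n$, this merely splits our finite-dimensional $\mathcal N_0$ into a finite direct sum. Split $\operatorname{ran}P_0$ orthogonally with the same dimensions and redefine $U$ there. Conclusions (a)–(c) are unaffected.

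## 6. Completeness without separation of the eigenvalues

Part (a) below contains the basis theorem [1, Theorem 7.2], in which $A$ is bounded below and $\Delta$ is bounded above. Part (b) is the corrected form of [1, Theorem 7.1]. It covers every $A$ whose resolvent lies in a Schatten class. Its proof is a local version of the classical method of determinants and the Phragmén–Lindelöf principle (see [7, 13]).

**Theorem 6.1.** *Let $A$ have compact resolvent, and let $N(t)$ count its eigenvalues in $[-t,t]$ with multiplicity.*

*(a) If $\sigma(A)\cap\Delta$ is finite, then $H$ has finitely many non-real eigenvalues, and $\mathcal H_1$ has a Riesz basis of root vectors of $H$. The part of $H$ belonging to its real spectrum is similar to a self-adjoint operator.*

*(b) If $N(t)=O(e^{\alpha t})$ for every $\alpha>0$, then the root vectors of $H$ are complete.*

*Proof.* Let $f$ be orthogonal to all root vectors, and let $\|f\|,\|u\|\le1$. The principal parts of $(H-z)^{-1}u$ have root vectors as coefficients, so
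$$
F(z)=\langle(H-z)^{-1}u,f\rangle
$$
is entire. Since $\operatorname{dom}H$ is dense, completeness follows if $F=0$ for every $u$.

(a) The bound $\|(H-z)^{-1}\|\le C/|\operatorname{Im}z|$ holds outside $\mathcal O_{d/2}$ by (2.3). It also holds within distance $d/2$ of $\sigma(A)\setminus\Delta$, where $(H-z)^{-1}=M_1(z)^{-1}W(z)$ by Lemma 2.1. The remaining set is bounded. So the non-real spectrum is finite, and $|\operatorname{Im}z|\,|F(z)|\le C'$ on $\mathbb C$.

On the circle $|z|=t$ we have $|z^2-t^2|=2t|\operatorname{Im}z|$. By the maximum principle, $|(z^2-t^2)F(z)|\le2C't$ inside it. Letting $t\to\infty$ gives $F=0$.

The eigenvectors for real eigenvalues consequently span a dense subspace of the kernel of the finite-rank Riesz projection for the non-real spectrum. Theorem 4.1 gives the remaining claims.

(b) Put $a=r+1$. By (2.3), $|F|\le1$ for $|\operatorname{Im}z|\ge a$. Fix $x\in\mathbb R$, and let $P$ be the spectral projection of $A$ for $(x-6a,x+6a)$, of rank $p$. The operator $A+12aP$ has no spectrum in this interval. Hence $G(z)=(H+12aP-z)^{-1}$ has norm at most $1$ for $|z-x|\le5a$. In this disc put
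$$
T(z)=12aPG(z),\qquad\delta(z)=\det(I-T(z)),\qquad c=2(1+12a)^p .
$$
Off the zeros of $\delta$,
$$
(H-z)^{-1}=G(I-T)^{-1},\qquad (I-T)^{-1}=I+\big((I-T)|_{\operatorname{ran}P}\big)^{-1}T .
$$
An invertible $p\times p$ matrix $S$ satisfies $\|(\det S)S^{-1}\|\le\|S\|^{p-1}$. It follows that $|\delta|\le c$ and $|\delta F|\le c$, so $\log^+|F|\le\log(c/|\delta|)$.

At $z_0=x+\mathrm ia$ we have $(I-T)^{-1}=I+12aP(H-z_0)^{-1}$, whence $|\delta(z_0)|\ge1/c$. By Jensen's formula, the mean of $\log^+|F|$ over $|z-z_0|=4a$ is at most $2\log c$. Poisson's inequality for this subharmonic function gives $\log^+|F|\le6\log c$ for $|z-z_0|\le2a$. Thus
$$
\log^+|F(x+\mathrm iy)|\le C\big(1+N(|x|+6a)\big)=O(e^{\alpha|x|}),\qquad|y|\le a .
$$
Take $\alpha<\pi/(2a)$. The Phragmén–Lindelöf principle for the strip gives $|F|\le1$ there as well. So $F$ is constant, and it vanishes because $F(\mathrm iy)\to0$ as $y\to\infty$. ∎

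## 7. An example without completeness

V. I. Matsaev and E. Z. Mogulskii [14] showed that general weak perturbations can destroy completeness outside the Schatten classes. Here the perturbation must in addition solve (3.1) for a self-adjoint matrix $\mathbf H$.

**Theorem 7.1.** *There is a matrix $\mathbf H$ satisfying the hypotheses of Section 2, with $A$ bounded below and with compact resolvent, for which the root vectors of $H$ are not complete.*

*Proof.* We first construct $H$, imitating Runge's method of moving poles, and then find $\mathbf H$.

*Step 1.* Fix $0<\eta\le1/8$, and for $j\ge0$ put
$$
a_j=(1+\eta j/2)^{1/3},\qquad w_j=\eta a_j^{-2},\qquad\zeta_j=a_j+2\mathrm iw_j .
$$
Then $a_j-a_{j-1}<w_j/2$, and so $|\zeta_j-\zeta_{j-1}|\le(1+4\eta)(a_j-a_{j-1})<w_j$.

We define inductively finite-dimensional spaces $\mathcal E_j$, an operator $T$ on $\mathcal E_0\oplus\dots\oplus\mathcal E_j$, and a root vector $f_j$ of $T$ for $\zeta_j$. Start with $\mathcal E_0=\mathbb Cf_0$, $\|f_0\|=1$, $Tf_0=\zeta_0f_0$. For $j\ge1$, let $\mathcal E_j$ have an orthonormal basis $e_1,\dots,e_N$, and set
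$$
(T-\zeta_j)e_k=w_je_{k+1}\quad(k<N),\qquad(T-\zeta_j)e_N=c_j:=-2^jw_j^{1-N}(T-\zeta_j)^Nf_{j-1}.
$$
Then $f_j=f_{j-1}+2^{-j}e_1$ is annihilated by $(T-\zeta_j)^N$. Since $f_{j-1}$ is a root vector for $\zeta_{j-1}$ and $|\zeta_j-\zeta_{j-1}|<w_j$, we have $c_j\to0$ as $N\to\infty$. Choose $N$ so that $\|c_j\|\le2^{-j}w_j$.

Let $\mathcal H_1=\bigoplus\mathcal E_j$ and $\Lambda=\bigoplus a_jI_{\mathcal E_j}$. Then $\Lambda\ge I$ has compact resolvent, and $T$ extends to
$$
T=\Lambda+\eta\Lambda^{-1}Z\Lambda^{-1},\qquad Z=2\mathrm i+S+C .
$$
Here $S$ is the orthogonal sum of the shifts, so $\|S\|\le1$. The operator $C$ collects the terms $c_j$, so $\|C\|\le\sum_{j\ge1}\|c_j\|/w_j\le1$. Thus $\|Z\|\le4$ and $\operatorname{Im}Z\ge0$.

Put $H=T^*=\Lambda+Y$, where $\|Y\|\le4\eta$. A root vector of $H$ for an eigenvalue $\lambda$ is orthogonal to $f_j$ whenever $\zeta_j\ne\bar\lambda$. It is therefore orthogonal to $f=\lim f_j$. Since $\langle f,f_0\rangle=1$, the root vectors of $H$ are not complete.

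*Step 2.* Let $G=H+\mathrm i$. Then $\|G^{-1}\|\le2$ and $\|e^{\mathrm itG}\|\le e^{-t/2}$ for $t\ge0$. The operator $\Lambda^{-1}G$ extends to a bounded operator $J$ with $\|J\|\le3$. Define
$$
L_0=2\eta J^*(\operatorname{Im}Z)J,\qquad L=\int_0^\infty(e^{\mathrm itG})^*L_0\,e^{\mathrm itG}\,dt ,
$$
where the integral is taken strongly. Both operators are non-negative and have norm $O(\eta)$.

For $u\in\operatorname{dom}\Lambda$, integrating the derivative of $\langle L_0e^{\mathrm itG}u,e^{\mathrm itG}u\rangle$ over $t\ge0$ gives
$$
2\operatorname{Im}\langle Lu,Gu\rangle=-\langle L_0u,u\rangle=2\operatorname{Im}\langle YGu,Gu\rangle .
$$
So $X=LG^{-1}$ has the same imaginary part as $Y$. Consequently $A=H-X=\Lambda+(Y-X)$ is self-adjoint, is bounded below and has compact resolvent.

Let $A_0$ be multiplication by $\mu$ in $L^2(\mathbb R;\mathcal H_1)$, and put
$$
(Bu)(\mu)=\frac{L^{1/2}u}{\sqrt{\pi(1+\mu^2)}},\qquad\text{so that}\qquad K'(\mu)=\frac{L}{\pi(1+\mu^2)} .
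$$
Take $\Delta=\mathbb R$ and $\Gamma=\mathbb R-\mathrm i/2$. Then $d=1/2$, while $v$ and $\|X\|$ are $O(\eta)$. For small $\eta$, (2.1) holds and $\|X\|<R$. Closing $\Gamma$ in the lower half-plane picks up only the pole at $-\mathrm i$:
$$
\int_\Gamma K'(\mu)(H-\mu)^{-1}\,d\mu=L(H+\mathrm i)^{-1}=X .
$$
Hence $H$ is the operator root given by Theorem 3.1. ∎

## References

1. R. Mennicken, A. K. Motovilov, *Operator interpretation of resonances arising in spectral problems for 2 × 2 operator matrices*, Math. Nachr. **201** (1999), 117–181; arXiv:funct-an/9708001.
2. A. K. Motovilov, *Removal of the resolvent-like energy dependence from interactions and invariant subspaces of a total Hamiltonian*, J. Math. Phys. **36** (1995), 6647–6664.
3. V. M. Adamyan, H. Langer, *Spectral properties of a class of rational operator valued functions*, J. Operator Theory **33** (1995), 259–277.
4. V. Hardt, R. Mennicken, A. K. Motovilov, *Factorization theorem for the transfer function of a 2 × 2 operator matrix with unbounded couplings*, arXiv:math/9912220.
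5. S. Albeverio, A. K. Motovilov, *Solvability of the operator Riccati equation in the Feshbach case*, arXiv:1712.05770.
6. D. S. Grudko, A. K. Motovilov, *Feshbach resonances of the second order in a Friedrichs model*, arXiv:2611.28743.
7. I. C. Gohberg, M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, Amer. Math. Soc., 1969.
8. A. K. Motovilov, A. A. Shkalikov, *Unconditional bases of subspaces related to non-self-adjoint perturbations of self-adjoint operators*, arXiv:1701.06296.
9. B. Mityagin, P. Siegl, *Riesz property in the case of multiple eigenvalues*, arXiv:2605.04659.
10. T. Kato, *Similarity for sequences of projections*, Bull. Amer. Math. Soc. **73** (1967), 904–905.
11. J. Schwartz, *Perturbations of spectral operators, and applications. I*, Pacific J. Math. **4** (1954), 415–458.
12. B.-Z. Guo, *Riesz basis approach to the stabilization of a flexible beam with a tip mass*, SIAM J. Control Optim. **39** (2001), 1736–1747.
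13. M. V. Keldysh, *On the completeness of the eigenfunctions of some classes of non-selfadjoint linear operators*, Russian Math. Surveys **26**:4 (1971), 15–44.
14. V. I. Matsaev, E. Z. Mogulskii, *On the possibility of weak perturbation of a complete operator up to a Volterra operator*, Dokl. Akad. Nauk SSSR **207** (1972), 534–537.
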